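\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{THM}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Worm domains and a product of strips]{The Bergman kernel of the
non-smooth worm domains via a product of strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Krantz and Peloso on the non-smooth
worm domains $D_\beta$ and $D'_\beta$: the asymptotic expansions of the Bergman
kernels and the sharp $L^p$ ranges for the Bergman projections. Both domains
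are covered by a product of two strips, so their kernels are given by a single
series of elementary functions. The expansions follow from this series by
partial fractions, and the $L^p$ bounds follow from one estimate in one complex
variable. The expansions have bounded coefficients and need no smooth error
terms, and the $L^p$ results hold for every $\beta>\pi/2$.
\end{abstract}

\maketitle

\section*{Introduction}

The worm of Diederich and Forn\ae ss \cite{DF} is a smoothly bounded
pseudoconvex domain whose closure has no Stein neighborhood basis. It is also
the basic counterexample in the regularity theory of the Bergman projection.
Building on work of Kiselman \cite{Ki}, Barrett \cite{Ba} proved that its
projection is unbounded on Sobolev spaces of high order, and Christ \cite{Ch}
proved that Condition $R$ fails. The computations behind Barrett's theorem take
place on the models
\begin{align*}
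D_\beta&=\Bigl\{\zeta\in\CC^2:\ \Re\bigl(\zeta_1e^{-i\log|\zeta_2|^2}\bigr)>0,\
\bigl|\log|\zeta_2|^2\bigr|<\beta-\frac\pi2\Bigr\},\\
D'_\beta&=\Bigl\{z\in\CC^2:\ \bigl|\Im z_1-\log|z_2|^2\bigr|<\frac\pi2,\
\bigl|\log|z_2|^2\bigr|<\beta-\frac\pi2\Bigr\},
\end{align*}
where $\beta>\pi/2$. The map $\Phi(z)=(e^{z_1},z_2)$ is a biholomorphism of
$D'_\beta$ onto $D_\beta$.

For $\beta>\pi$, Krantz and Peloso \cite{KP} found asymptotic expansions of the
two Bergman kernels and deduced the exact $L^p$ ranges of the projections. They
start from Barrett's Fourier integral for each Laurent mode in $z_2$ and shift
its contour. They then sum, over all modes, the residues, the main terms and
three families of error terms, cancelling spurious poles along the way. The
$L^p$ bounds are checked term by term on the resulting expansion. Monguzzi
\cite{Mo} followed the same scheme for the Szeg\H o kernel. The sharp estimates
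of Monguzzi and Peloso \cite{MP} for the Szeg\H o projection rest instead on
Fourier multiplier theorems.

Here we do not decompose into modes. The domain $D'_\beta$ is the quotient of a
product of two strips by a translation, and we obtain its kernel by summing the
translates of the kernel of the product. All four theorems of \cite{KP} can be
read from this sum, and the $L^p$ theorems no longer depend on the expansions.

The ingredients are known. That $D_\beta$ is a half-plane bundle over an annulus
is exploited, for instance, by Arosio, Dall'Ara and Fiacchi \cite{ADF}. Writing
the kernel of a quotient as a Poincar\'e series is a classical device; see
\cite{LZ,ILMM} for general versions on compact and finite-volume quotients. We
prove directly the case that we need. Chen, Krantz and Yuan \cite{CKY} obtain
$L^p$ bounds by lifting to the polydisc through finite branched coverings, and
our use of Schur's lemma is that of Forelli and Rudin \cite{FR}. We know of no
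earlier use of the series to prove the results of \cite{KP}.

\section{Statement of the Main Results}\label{s:results}

Put $\mu=2\beta-\pi$ and $\nu=\pi/\mu$, so that $\nu<1$ exactly when
$\beta>\pi$. Let $K$ be the Bergman kernel of $D'_\beta$. It will be expressed
in the variables
\[
\tau=z_1-\overline w_1,\qquad \lambda=z_2\overline w_2 .
\]
For $r>0$ let
\[
\cD_r=\bigl\{(\tau,\lambda)\in\CC\times\CC^*:\ \bigl|\log|\lambda|^2\bigr|<r\mu,\
\bigl|\Im\tau-\log|\lambda|^2\bigr|<r\pi\bigr\}.
\]
If $z,w\in D'_\beta$, then $(\tau,\lambda)\in\cD_1$.

By a \emph{coefficient} we mean a bounded holomorphic function on $\cD_2$. Since
$\overline{\cD_1}$ has positive distance from the complement of $\cD_2$,
Cauchy's estimates bound every derivative of a coefficient on
$\overline{\cD_1}$. As a function of $(z,w)$, a coefficient is therefore
holomorphic in $z$ and anti-holomorphic in $w$ near
$\overline{D'_\beta}\times\overline{D'_\beta}$, and it is bounded on that set
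together with all its derivatives.

The singularities of $K$ are described by the functions
\[
a_\pm=e^{\pm(\beta-\pi/2)}-\lambda,\qquad
b_\pm=e^{-(i\tau\pm\pi)/2}-\lambda,\qquad
c_\pm=i\tau\pm2\beta,
\]
none of which vanishes on $\cD_1$. A function on $\cD_1$ has \emph{standard
form} if it equals
\begin{equation}\label{standard}
\begin{split}
&\frac{F_1}{c_+^2a_+^2}+\frac{F_2}{c_+^2b_+^2}+\frac{F_3}{a_+^2b_-^2}
+\frac{F_4}{c_-^2b_-^2}\\
&\qquad+\frac{F_5}{c_-^2a_-^2}+\frac{F_6}{a_-^2b_+^2}
+\frac{F_7}{c_+^2a_+b_+}+\frac{F_8}{c_-^2a_-b_-}
\end{split}
\end{equation}
for some coefficients $F_1,\dots,F_8$. These are the eight terms of
\cite[Theorem 1]{KP}, in the same order.

\begin{THM}\label{T1}
{\rm(a)} For every $\beta>\pi/2$, the kernel $K$ equals a function $K_b$ of
standard form.

{\rm(b)} Let $\beta>\pi$, $\nu<h<\min(1,2\nu)$ and $\sigma=\pm1$. Define the
entire functions
\begin{equation}\label{phi}
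\phi^\sigma_\pm=\frac{\nu^2}{\pi^2}\,e^{\pm i\sigma\pi\nu}
\bigl(e^{-(i\tau\pm\pi)/2}+2i\sigma\nu\,b_\pm\bigr).
\end{equation}
There are a coefficient $\phi_0^\sigma$ and a function $\widetilde K_b^\sigma$
of standard form such that, on all of $D'_\beta\times D'_\beta$,
\begin{equation}\label{far}
K=e^{-\sigma h\tau}\widetilde K_b^\sigma+e^{-\sigma\nu\tau}L_\sigma,
\qquad
L_\sigma=\frac{\phi_+^\sigma}{b_+^2}+\frac{\phi_-^\sigma}{b_-^2}+\phi_0^\sigma .
\end{equation}
In particular, let $\chi_1$ be any cut-off function on $\RR$ equal to $1$ near
$0$, and let $\chi_2=1-\chi_1$. With $\rho=\Re z_1-\Re w_1$ and
$\sigma=\sgn\rho$,
\begin{equation}\label{cutoff}
K=\chi_1(\rho)K_b+\chi_2(\rho)
\bigl\{e^{-\sigma h\tau}\widetilde K_b^\sigma+e^{-\sigma\nu\tau}L_\sigma\bigr\}.
\end{equation}
\end{THM}

On $D_\beta$, let $\log\zeta_1$ be the first component of $\Phi^{-1}(\zeta)$,
and write $\log(\zeta_1/\overline\omega_1)$ for
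$\log\zeta_1-\overline{\log\omega_1}$.

\begin{THM}\label{T2}
Let $\beta>\pi$, and put $\tau=\log(\zeta_1/\overline\omega_1)$,
$\lambda=\zeta_2\overline\omega_2$, $\rho=|\zeta_1|-|\omega_1|$ and
$\sigma=\sgn\rho$. With the notation of Theorem \ref{T1}, the Bergman kernel of
$D_\beta$ is
\[
K_{D_\beta}(\zeta,\omega)=\chi_1(\rho)\frac{K_b}{\zeta_1\overline\omega_1}
+\frac{\chi_2(\rho)}{\zeta_1\overline\omega_1}
\Bigl\{\Bigl(\frac{\zeta_1}{\overline\omega_1}\Bigr)^{-\sigma h}\widetilde K_b^\sigma
+\Bigl(\frac{\zeta_1}{\overline\omega_1}\Bigr)^{-\sigma\nu}L_\sigma\Bigr\},
\]
where now
$b_\pm=(\zeta_1/\overline\omega_1)^{-i/2}e^{\mp\pi/2}-\zeta_2\overline\omega_2$
and $c_\pm=i\log(\zeta_1/\overline\omega_1)\pm2\beta$. Each numerator $G$ in
$K_b$, $\widetilde K_b^\sigma$ and $L_\sigma$ is holomorphic in $\zeta$ and
anti-holomorphic in $\omega$ for $\zeta,\omega$ near
$\overline{D_\beta}\setminus\{\zeta_1=0\}$. On that set it satisfies
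\[
\bigl|\partial_{\zeta_1}^m\partial_{\overline\omega_1}^nG\bigr|
\le C_{m,n}\,|\zeta_1|^{-m}|\omega_1|^{-n}\qquad(m,n\ge0).
\]
\end{THM}

Let $P$ and $P'$ be the Bergman projections of $D_\beta$ and $D'_\beta$.

\begin{THM}\label{T3}
For $\beta>\pi$, the projection $P$ is bounded on $L^p(D_\beta)$ if and only if
\[
\frac2{1+\nu}<p<\frac2{1-\nu}.
\]
For $\pi/2<\beta\le\pi$, it is bounded for all $1<p<\infty$.
\end{THM}

\begin{THM}\label{T4}
For $\beta>\pi/2$ and $1<p<\infty$, the projection $P'$ is bounded on
$L^p(D'_\beta)$.
\end{THM}

\noindent{\bf Remark.} These statements are somewhat stronger than those of
\cite{KP}. There the numerators may grow like $|\Re\tau|$, smooth error terms
are added to \eqref{standard}, and the case $\beta\le\pi$ is left open.

On the other hand, the expansions as printed in \cite{KP} contain three slips,
and are false if read literally. The dependence of the numerators on $\sigma$
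is not displayed. The numerator over $b_-^2$ in $L_\sigma$ is written as a
function of $z_1,w_1$ alone. The term $\phi_0^\sigma$ is dropped, although the
other two numerators of $L_\sigma$ are said to be entire. The dependence on
$\sigma$ and the term $\phi_0^\sigma$ are both present in the proof in
\cite[Section 6]{KP}, and the last two slips are absent from the restatement in
\cite{Mo}. We show in Section \ref{s:remarks} that each correction is necessary.
If one asks only for holomorphy near the closure, then $\phi_0^\sigma$ can be
absorbed in $\phi_+^\sigma$.

\medskip

Section \ref{s:cover} derives the series for $K$. Section \ref{s:Lp} proves
Theorems \ref{T4} and \ref{T3}, and Section \ref{s:expansion} proves Theorems
\ref{T1} and \ref{T2}. These two sections are independent of each other.

\section{The Bergman Kernel as a Sum over a Covering}\label{s:cover}

Write $S_m=\{s\in\CC:|\Im s|<m\}$ and
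\[
g(s)=\frac1{\cosh^2(s/2)},\qquad g_\nu(s)=g(\nu s),\qquad
\kappa=\frac{\nu^2}{4\pi^2}.
\]
For real $x$ and $y$,
\begin{equation}\label{modulus}
|g(x+iy)|^{-1}=\sinh^2(x/2)+\cos^2(y/2).
\end{equation}
Given two functions $f_1,f_2$ of one variable, we set
\begin{equation}\label{star}
(f_1\star f_2)(\tau,\lambda)=\frac1\lambda\sum_{u:\ e^{-iu/2}=\lambda}f_1(u)f_2(v),
\qquad v=\tau-u .
\end{equation}
The index $u$ runs over a coset of $4\pi\ZZ$ on which $\Im u=\log|\lambda|^2$.
So $(\tau,\lambda)\in\cD_r$ means precisely that $u\in S_{r\mu}$ and
$v\in S_{r\pi}$.

\begin{proposition}\label{series}
For every $\beta>\pi/2$ we have $K=\kappa\,g_\nu\star g$, that is,
\begin{equation}\label{main}
K(z,w)=\frac{\nu^2}{4\pi^2\lambda}\sum_{u:\ e^{-iu/2}=\lambda}
\frac1{\cosh^2(\nu u/2)\,\cosh^2((\tau-u)/2)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi=S_{\pi/2}\times S_{\mu/2}$, with points $q=(s,t)$, and define
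\[
\Psi(s,t)=(s+t,\ e^{-it/2}).
\]
If $z=\Psi(s,t)$, then $\log|z_2|^2=\Im t$ and $\Im z_1-\log|z_2|^2=\Im s$.
Hence $\Psi$ is a covering of $D'_\beta$ by $\Pi$, whose deck group is generated
by $T(s,t)=(s-4\pi,t+4\pi)$. It maps $\Pi_0=\Pi\cap\{0\le\Re t<4\pi\}$
bijectively onto $D'_\beta$. Its Jacobian $J=-\frac i2e^{-it/2}$ is
$T$-invariant, and $|J|$ lies between two positive constants.

The exponential maps $S_{\pi/2}$ onto the right half-plane, so the Bergman
kernel of $S_{\pi/2}$ is
$e^{s+\overline{s'}}/\pi(e^s+e^{\overline{s'}})^2=g(s-\overline{s'})/4\pi$.
Since $\nu S_{\mu/2}=S_{\pi/2}$, the Bergman kernel of $\Pi$ is
\[
K_\Pi(q,q')=\frac\kappa4\,g(s-\overline{s'})\,g_\nu(t-\overline{t'}).
\]
By \eqref{modulus}, $|K_\Pi(q,q')|\le C_q\,e^{-|\Re s'|-\nu|\Re t'|}$ for all
$q'\in\Pi$. Consequently
\begin{equation}\label{summable}
\sum_{k\in\ZZ}\|K_\Pi(q,T^k\,\cdot\,)\|_{L^2(\Pi_0)}<\infty ,
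\end{equation}
and $\sum_kK_\Pi(q,T^kq')$ converges locally uniformly in $q'$. Let $K^\sharp$
be the right side of \eqref{main}, and let $z=\Psi(q)$, $w=\Psi(q')$. The values
of $u$ in \eqref{main} are $t-\overline{t'}-4\pi k$, and
$J(q)\overline{J(q')}=\lambda/4$. Therefore
\begin{equation}\label{unfold}
J(q)\,K^\sharp(z,w)\,\overline{J(q')}=\sum_{k\in\ZZ}K_\Pi(q,T^kq').
\end{equation}
By \eqref{summable}, $\overline{K^\sharp(z,\cdot)}$ belongs to the Bergman space
$A^2(D'_\beta)$.

It remains to check the reproducing property. Let $f\in A^2(D'_\beta)$. The
function $F=(f\circ\Psi)J$ is holomorphic on $\Pi$, $T$-invariant, and square
integrable on $\Pi_0$. For $0<\varepsilon<1$ the function
$e^{-\varepsilon t^2}F$ thus lies in $A^2(\Pi)$ and is reproduced by $K_\Pi$.
The factors $e^{-\varepsilon t^2}$ are uniformly bounded on $\Pi$, and
$K_\Pi(q,\cdot)F\in L^1(\Pi)$ by \eqref{summable} and the Cauchy--Schwarz
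inequality. Letting $\varepsilon\to0$ gives
\[
F(q)=\int_\Pi K_\Pi(q,q')F(q')\,dV(q')
=\int_{\Pi_0}\sum_kK_\Pi(q,T^kq')F(q')\,dV(q').
\]
By \eqref{unfold} and the change of variables $w=\Psi(q')$, this says that
$f(z)=\int_{D'_\beta}K^\sharp(z,w)f(w)\,dV(w)$. Hence $K^\sharp=K$.
\end{proof}

\section{Boundedness of the Projections on $D'_\beta$ and $D_\beta$}\label{s:Lp}

We use Schur's lemma in the following form (see \cite{FR,Zhu}). Let
$1<p<\infty$, with conjugate exponent $p'$. A kernel $A\ge0$ defines a bounded
operator on $L^p$ if there is a function $\psi>0$ with
\[
\int A(z,w)\psi(w)^{p'}dV(w)\le C\psi(z)^{p'},\qquad
\int A(z,w)\psi(z)^{p}dV(z)\le C\psi(w)^{p}.
\]
For $s\in S_{\pi/2}$ put $d(s)=\pi/2-|\Im s|$.

\begin{lemma}\label{strip}
If $-1<\gamma<1$ and $0<\varepsilon<1$, then
\[
\int_{S_{\pi/2}}e^{\gamma\Re(s-s')}\,|g(s-\overline{s'})|\,
d(s')^{-\varepsilon}\,dV(s')\le C\,d(s)^{-\varepsilon}\qquad(s\in S_{\pi/2}).
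\]
\end{lemma}

\begin{proof}
Write $s-\overline{s'}=x+iy$ and $\delta=d(s)+d(s')\le\pi$. Then
$|y|\le\pi-\delta$, so $\cos(y/2)\ge\sin(\delta/2)\ge\delta/\pi$. By
\eqref{modulus},
\[
\int_\RR e^{\gamma x}|g(x+iy)|\,dx
\le C\int_{|x|\le1}\frac{dx}{x^2+\delta^2}
+C\int_{|x|>1}e^{(|\gamma|-1)|x|}\,dx\le\frac C\delta .
\]
Now integrate in $\Im s'$, using
$\int_0^\infty r^{-\varepsilon}(d(s)+r)^{-1}dr=C\,d(s)^{-\varepsilon}$.
\end{proof}

\begin{proposition}\label{weighted}
Let $\beta>\pi/2$, $1<p<\infty$ and $\gamma\in\RR$. Then $P'$ is bounded on
$L^p(D'_\beta,e^{p\gamma\Re z_1}dV)$ if and only if $|\gamma|<\min(1,\nu)$.
\end{proposition}

\begin{proof}
Suppose that $|\gamma|<\min(1,\nu)$. It suffices to show that the kernel
$A_\gamma(z,w)=e^{\gamma\Re\tau}|K(z,w)|$ is bounded on the unweighted space
$L^p(D'_\beta)$. Define $\varphi$ on $D'_\beta$ by
$\varphi(\Psi(s,t))=d(s)\,d(\nu t)$, and let $0<\varepsilon<1$. We apply
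\eqref{unfold} and reassemble the sets $T^k\Pi_0$ into $\Pi$. Since
$\Re\tau=\Re(s-s')+\Re(t-t')$ for every lift $(s',t')$ of $w$, we get
\begin{align*}
\int_{D'_\beta}A_\gamma(z,w)\varphi(w)^{-\varepsilon}dV(w)
&\le C\int_{S_{\pi/2}}e^{\gamma\Re(s-s')}|g(s-\overline{s'})|\,
d(s')^{-\varepsilon}dV(s')\\
&\quad\times\int_{S_{\mu/2}}e^{\gamma\Re(t-t')}|g_\nu(t-\overline{t'})|\,
d(\nu t')^{-\varepsilon}dV(t').
\end{align*}
Apply Lemma \ref{strip} to the first integral, and to the second in the variable
$\nu t'$ with $\gamma/\nu$ in place of $\gamma$. The product is at most
$C\varphi(z)^{-\varepsilon}$. The transpose of $A_\gamma$ is $A_{-\gamma}$,
which obeys the same bound. Schur's lemma with $\psi=\varphi^{-1/(pp')}$ now
gives boundedness.

Conversely, suppose that $P'$ is bounded. Let $w^0=(0,1)$ and $z^n=(4\pi n,1)$
for $n\in\ZZ$. By the mean value property, $K(\cdot,w^0)$ is the projection of a
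multiple of the indicator of a small ball about $w^0$. Hence
$e^{\gamma z_1}K(z,w^0)$ is a holomorphic function in $L^p(D'_\beta)$. The
sub-mean value inequality on disjoint balls of a fixed radius about the $z^n$
gives
\[
e^{4\pi n\gamma}K(z^n,w^0)\to0\qquad\text{as }n\to\pm\infty .
\]
At $(z^n,w^0)$ we have $\tau=4\pi n$ and $\lambda=1$, so every term of
\eqref{main} is positive. Keep only the term $u=0$, or only the term $u=4\pi n$.
Since $g(x)\ge e^{-|x|}$ on $\RR$, we find
\[
K(z^n,w^0)\ge\kappa\,e^{-4\pi|n|\min(1,\nu)} .
\]
The last two displays force $|\gamma|<\min(1,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T3}]
Theorem \ref{T4} is the case $\gamma=0$. For Theorem \ref{T3}, let
$Uf=e^{z_1}(f\circ\Phi)$. This is a unitary map of $L^2(D_\beta)$ onto
$L^2(D'_\beta)$ which matches the Bergman spaces, so $UP=P'U$. Moreover,
\[
\int_{D_\beta}|f|^p\,dV=\int_{D'_\beta}|Uf|^p\,e^{(2-p)\Re z_1}\,dV .
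\]
For $1<p<\infty$, Proposition \ref{weighted} shows that $P$ is bounded on $L^p$
if and only if $|2/p-1|<\min(1,\nu)$. This is the asserted range. When
$\beta>\pi$, the exponents $p=1$ and $p=\infty$ are then excluded by
interpolation with $L^2$.
\end{proof}

\section{The Expansions of the Kernels --
Proof of Theorems \ref{T1} and \ref{T2}}\label{s:expansion}

Call a function on a strip \emph{decaying} if it is holomorphic and bounded by
$Ce^{-\varepsilon|s|}$ there, for some $C,\varepsilon>0$. A polynomial multiple
of a decaying function is decaying. Let $\cE_m$ be the class of meromorphic
functions $f$ on $S_{2m}$ for which $(s^2+m^2)^2f(s)$ is decaying.

\begin{lemma}\label{key}
If $f_1\in\cE_\mu$ and $f_2\in\cE_\pi$, then $f_1\star f_2$ has standard form.
\end{lemma}

\begin{proof}
With $u$ and $v$ as in \eqref{star}, put $x_\pm=u\mp i\mu$ and
$y_\pm=v\mp i\pi$. Cubing the identity $2i\mu=x_--x_+$ gives
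\[
(2i\mu)^3=x_-^2(x_--3x_+)+x_+^2(3x_--x_+).
\]
Multiply this by $f_1(u)/(2i\mu)^3$, and treat $f_2$ in the same way. We obtain
\[
f_1(u)=\frac{\xi_+(u)}{x_+^2}+\frac{\xi_-(u)}{x_-^2},\qquad
f_2(v)=\frac{\eta_+(v)}{y_+^2}+\frac{\eta_-(v)}{y_-^2},
\]
with $\xi_\pm$ decaying on $S_{2\mu}$ and $\eta_\pm$ decaying on $S_{2\pi}$. So
$f_1(u)f_2(v)$ is a sum of four terms. In the two terms where the signs agree,
we use $x_\pm+y_\pm=\tau\mp2i\beta=-ic_\pm$ to write
\[
\frac1{x_\pm^2y_\pm^2}
=-\frac1{c_\pm^2}\Bigl(\frac1{x_\pm^2}+\frac2{x_\pm y_\pm}+\frac1{y_\pm^2}\Bigr).
\]
There are now eight terms. Their denominators are those of \eqref{standard},
with $x_\pm,y_\pm$ in place of $a_\pm,b_\pm$.

Since $\lambda=e^{-iu/2}$, we have $a_\pm=\lambda(e^{ix_\pm/2}-1)$ and
$b_\pm=\lambda(e^{-iy_\pm/2}-1)$. Thus
\[
\frac1{x_\pm}=\frac\lambda{a_\pm}\cdot\frac{e^{ix_\pm/2}-1}{x_\pm},\qquad
\frac1{y_\pm}=\frac\lambda{b_\pm}\cdot\frac{e^{-iy_\pm/2}-1}{y_\pm}.
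\]
The last factor in each formula is an entire function of $u$, respectively $v$,
and is bounded on horizontal strips. After this substitution, the $j$th term is
$\lambda^n\xi(u)\eta(v)$ divided by the $j$th denominator of \eqref{standard}.
Here $n$ is $2$ or $4$, and $\xi,\eta$ are decaying on $S_{2\mu},S_{2\pi}$.

These denominators depend only on $(\tau,\lambda)$, so they come out of the sum
over $u$. We get \eqref{standard} with $F_j=\lambda^n\,\xi\star\eta$. Locally on
$\cD_2$ the indices are $u=u_0(\lambda)+4\pi k$ with $u_0$ holomorphic, and the
sum $\sum_ke^{-\varepsilon|u_0+4\pi k|}$ is bounded independently of $u_0$. As
$|\lambda|^{\pm1}$ is bounded on $\cD_2$, each $F_j$ is a coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The only poles of $g$ in $\overline{S_{2\pi}}$ are the double poles $\pm i\pi$.
For either sign $\sigma$,
\begin{equation}\label{tail}
g(s)=\frac{4e^{-\sigma s}}{(1+e^{-\sigma s})^2}
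=4e^{-\sigma s}+O(e^{-2\sigma\Re s})\qquad(\sigma\Re s\ge1).
\end{equation}
Hence $g\in\cE_\pi$ and $g_\nu\in\cE_\mu$. Part (a) follows from Proposition
\ref{series} and Lemma \ref{key}.

For part (b), put
\[
f_1(u)=e^{\sigma hu}\bigl(g_\nu(u)-4e^{-\sigma\nu u}\bigr),\qquad
f_2(v)=e^{\sigma hv}g(v).
\]
By \eqref{tail}, $f_1(u)$ is $O(e^{-(2\nu-h)|u|})$ as $\sigma\Re u\to+\infty$
and $O(e^{-(h-\nu)|u|})$ as $\sigma\Re u\to-\infty$. Likewise $f_2(v)$ is
$O(e^{-(1-h)|v|})$ at both ends of its strip. So the hypothesis
$\nu<h<\min(1,2\nu)$ gives $f_1\in\cE_\mu$ and $f_2\in\cE_\pi$. Because
$u+v=\tau$,
\[
g_\nu(u)g(v)=e^{-\sigma h\tau}f_1(u)f_2(v)
+e^{-\sigma\nu\tau}\,4e^{\sigma\nu v}g(v).
\]
Summing over $u$ yields
$K=e^{-\sigma h\tau}\widetilde K_b^\sigma+e^{-\sigma\nu\tau}L_\sigma$, where
$\widetilde K_b^\sigma=\kappa\,f_1\star f_2$ has standard form by Lemma
\ref{key}, and
\begin{equation}\label{L}
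L_\sigma(\tau,\lambda)=\frac{4\kappa}\lambda
\sum_{v:\ e^{iv/2}=\lambda e^{i\tau/2}}e^{\sigma\nu v}g(v).
\end{equation}

It remains to find the polar parts of $L_\sigma$. Since $\nu<1$, the series
\eqref{L} defines a meromorphic function on $\CC\times\CC^*$, of period $4\pi$
in $\tau$. In the region $\Omega=\{|\Im\tau-\log|\lambda|^2|<3\pi\}$ its poles
lie on the two disjoint curves $b_\pm=0$. Near a point of $b_\pm=0$, only the
term with $y=v\mp i\pi$ close to $0$ is singular. With $B=e^{-(i\tau\pm\pi)/2}$
we have $\lambda=Be^{iy/2}$ and $b_\pm=B(1-e^{iy/2})$. Hence
\[
b_\pm^2=-4B\lambda\sin^2(y/4),\qquad By=2ib_\pm+O(b_\pm^2),\qquad
g(v)=-\frac1{\sinh^2(y/2)} .
\]
It follows that
\[
\frac{b_\pm^2}\lambda\,e^{\sigma\nu v}g(v)
=Be^{\pm i\sigma\pi\nu}e^{\sigma\nu y}\,\frac{4\sin^2(y/4)}{\sinh^2(y/2)}
=e^{\pm i\sigma\pi\nu}\bigl(B+2i\sigma\nu b_\pm\bigr)+O(b_\pm^2).
\]
Comparing with \eqref{phi}, we see that
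$\phi_0^\sigma=L_\sigma-\phi_+^\sigma/b_+^2-\phi_-^\sigma/b_-^2$ is holomorphic
on $\Omega$. It has period $4\pi$ in $\tau$, and modulo this period
$\overline{\cD_2}$ is a compact subset of $\Omega$. So $\phi_0^\sigma$ is a
coefficient, and \eqref{far} is proved. Since (a) and \eqref{far} hold
everywhere, \eqref{cutoff} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The transformation rule for Bergman kernels gives
\[
K_{D_\beta}(\zeta,\omega)
=\frac{K(\Phi^{-1}(\zeta),\Phi^{-1}(\omega))}{\zeta_1\overline\omega_1}.
\]
Insert Theorem \ref{T1}(a) on the right and multiply by $\chi_1(\rho)$. Then
insert \eqref{far}, multiply by $\chi_2(\rho)$, and add. This gives the formula.

The branch $\log\zeta_1$ extends holomorphically to a neighborhood of
$\overline{D_\beta}\setminus\{\zeta_1=0\}$, through the condition
$|\arg\zeta_1-\log|\zeta_2|^2|<\pi$. Every numerator, including
$\phi_\pm^\sigma$, is a coefficient. On functions of $(\tau,\lambda)$, the
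operator
$\zeta_1^m\overline\omega_1^{\,n}\partial_{\zeta_1}^m\partial_{\overline\omega_1}^n$
acts as a polynomial in $\partial_\tau$ with constant coefficients. The
estimates follow.
\end{proof}

\section{Concluding Remarks}\label{s:remarks}

We finish by showing that the three corrections described in Section
\ref{s:results} cannot be avoided. This holds even if, as in \cite{KP}, the
numerators and their derivatives may be $O(|\Re\tau|)$ and a smooth bounded
error may be added to $\widetilde K_b^\sigma$.

\smallskip
\emph{The numerators must depend on $\sigma$.} Fix $w_1=i\mu/2$, let
$|\Im z_1-\mu/2|<\pi/2$, and let $z_2=w_2$ increase to $e^{\mu/4}$. By
\eqref{main}, $a_+^2K$ tends to a non-zero constant times $g(\tau-i\mu)$. (This
also exhibits the singularities of $K$ off the boundary diagonal.) Suppose that
one family of numerators served for both signs. Then there would be one
holomorphic function $N(z_1)$ on this strip such that the limit equals
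$e^{-h\tau}N$ far to the right and $e^{h\tau}N$ far to the left. This
contradicts the identity theorem.

\smallskip
\emph{The numerator over $b_-^2$ in $L_\sigma$ must depend on $z_2$.} At the
points $z=(4\pi n-i\pi/2,1)$, $w=(-i\pi/2,1)$ we have $b_-=0$. If that numerator
did not depend on $z_2$, then $\partial_{z_2}(b_-^2e^{\nu\tau}K)$ would tend to
$0$ along these points as $n\to+\infty$. By \eqref{far} it tends to
$\partial_\lambda\phi_-^{+1}$, which is a non-zero constant.

\smallskip
\emph{The term $\phi_0^\sigma$ cannot be dropped if the numerators are entire.}
Take $z_2=w_2=1$ and $w_1=0$, so that $\lambda=1$ and $\tau=z_1$. Suppose that
$L_{+1}$ could be replaced in \eqref{cutoff} by $N/(b_+^2b_-^2)$, where $N$ is
entire and $O(|\Re\tau|)$ on every horizontal strip. The functions
$N_n(\tau)=N(\tau+4\pi n)$ are $O(n)$ on compact sets. By \eqref{far}, they
converge to $b_+^2b_-^2L_{+1}(\tau,1)$ at an exponential rate on $|\tau|\le1$.
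Hadamard's three circles theorem, applied to $N_{n+1}-N_n$, shows that they
converge locally uniformly on $\CC$. So $b_+^2b_-^2L_{+1}(\tau,1)$ is entire.
But by \eqref{L} it has a pole at $\tau=3\pi i$.

\end{document}
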